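\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Vb}{\mathbb V}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\aG}{\mathfrak a}
\newcommand{\bG}{\mathfrak b}
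\newcommand{\cG}{\mathfrak c}
\newcommand{\gG}{\mathfrak g}
\newcommand{\mG}{\mathfrak m}
\newcommand{\jj}{\mathrm j}
\newcommand{\bpsi}{{\bm\psi}}
\newcommand{\wb}{\mathbf w}

\begin{document}

\title[Almost invariant vectors and modular partitions]{Almost Invariant Vectors and Distribution of Modular Partitions of Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee and Sun that modular partitions of continued fractions are jointly Gaussian. It includes the rate $O(1/\sqrt{\log M})$, the criterion for non-degeneracy, and the power-saving asymptotics for the variance and all moments. The Dolgopyat estimate and the Ruelle--Perron--Frobenius theory are both replaced by one elementary lemma on almost invariant vectors, which uses a single step of the Gauss map. The same lemma gives residual equidistribution. No mixing property is needed, so the proof also covers the modular partitions on $\Gamma\backslash\GL_2(\Zb)$, which Lee and Sun left open.
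\end{abstract}

\subjclass[2020]{11K50, 11F67, 37C30}
\keywords{Continued fractions, modular partitions, modular symbols, transfer operators}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of results}

Every rational $r\in(0,1)$ has a unique expansion $r=[0;m_1,\dots,m_\ell]$ with $m_\ell\geq2$. Write $q(r)$ for its denominator and
\[
\Omega_M:=\{r\in\Qb\cap(0,1)\,|\,q(r)\leq M\}.
\]
Hensley \cite{hensley} proved that the length $\ell=\ell(r)$ is asymptotically Gaussian on $\Omega_M$. Baladi--Vall\'ee \cite{bv} obtained the optimal speed of convergence and treated general costs of the digits. Lee--Sun \cite{ls} then introduced costs which depend on the cosets visited by the convergents, and showed that modular symbols are among them.

The purpose of this paper is to prove the main theorem of Lee--Sun, with all its error terms, by a much simpler argument.

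\subsection{Modular partition functions}

Put
\[
A_m:=\begin{bmatrix}0&1\\1&m\end{bmatrix},\qquad
\jj:=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
g_i=g_i(r):=A_{m_1}\cdots A_{m_i}.
\]
For $g\in\GL_2(\Zb)$, let $\widehat g=\widetilde g=g$ if $\det g=1$, and let $\widehat g=\jj g$, $\widetilde g=g\jj$ if $\det g=-1$. Fix a subgroup $\Gamma$ of finite index in $\SL_2(\Zb)$ with $\jj\Gamma\jj=\Gamma$. The \emph{modular partition functions} of \cite{ls} are
\[
\aG_\psi(r):=\sum_{i=1}^\ell\psi(\Gamma g_i),\qquad
\bG_\psi(r):=\sum_{i=1}^\ell\psi(\Gamma\widehat{g_i}),\qquad
\cG_\psi(r):=\sum_{i=1}^\ell\psi(\Gamma\widetilde{g_i}).
\]
The letter $\gG$ stands for any of $\aG,\bG,\cG$. Here $\psi$ is a \emph{coset function}, meaning a function on $\Gamma\backslash\GL_2(\Zb)$ if $\gG=\aG$, and on $\Gamma\backslash\SL_2(\Zb)$ otherwise.

\subsection{Main results}

Take a non-empty open interval $J\subseteq(0,1)$ and a coset function $\varphi\geq0$ which is not identically zero. The probability space $\Omega_{M,\varphi,J}$ is the set $\Omega_M\cap J$, where $r$ has mass proportional to $\varphi(\Gamma g_\ell)$, $\varphi(\Gamma\widehat{g_\ell})$ or $\varphi(\Gamma\widetilde{g_\ell})$, according to $\gG$. We shall see that it is defined for all large $M$. For $\varphi=1$ we write $\Omega_{M,J}$.

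\begin{defn}\label{def:cob}
A coset function $\psi$ with values in an abelian group $\Bbbk$ is a \emph{$\gG$-coboundary} if some $\Bbbk$-valued coset function $\beta$ satisfies, for all cosets $\Gamma g$ in its domain and all $m,n\geq1$,
\begin{align*}
\psi(\Gamma g)&=\beta(\Gamma g)-\beta(\Gamma gA_m^{-1})&&(\gG=\aG),\\
\psi(\Gamma g)&=\beta(\Gamma g)-\beta(\Gamma\jj gA_m^{-1})&&(\gG=\bG),\\
\psi(\Gamma g)+\psi(\Gamma gA_n^{-1}\jj)&=\beta(\Gamma g)-\beta(\Gamma gA_n^{-1}A_m^{-1})&&(\gG=\cG).
\end{align*}
These functions form a group $\Bc_\gG(\Gamma,\Bbbk)$.
\end{defn}

\subsubsection{Joint Gaussian distribution}

For $\gG=\bG$ and $\cG$, the following is \cite[Theorem A]{ls}. The case $\gG=\aG$ is proposed there on numerical grounds.

\begin{thmL}\label{thm:A}
Let $\gG\in\{\aG,\bG,\cG\}$, let $\bpsi=(\psi_1,\dots,\psi_d)$ be a vector of real coset functions, and put $\gG_\bpsi=(\gG_{\psi_1},\dots,\gG_{\psi_d})$. There are $\gamma>0$, $\mu_\bpsi\in\Rb^d$ and a positive semi-definite matrix ${\rm H}_\bpsi$, all independent of $\varphi$ and $J$, with the following properties.
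\begin{enumerate}[leftmargin=*]
\item The matrix ${\rm H}_\bpsi$ is invertible exactly when $\psi_1,\dots,\psi_d$ are linearly independent modulo $\Bc_\gG(\Gamma,\Rb)$. In that case, uniformly in $\mathbf x\in\Rb^d$,
\begin{multline*}
\Pb\left[\frac{\gG_\bpsi-\mu_\bpsi\log M}{\sqrt{\log M}}\leq\mathbf x\,\Big|\,\Omega_{M,\varphi,J}\right]\\
=\frac1{(2\pi)^{d/2}\sqrt{\det{\rm H}_\bpsi}}\int_{\mathbf t\leq\mathbf x}e^{-\frac12\mathbf t^T{\rm H}_\bpsi^{-1}\mathbf t}\,d\mathbf t+O\left(\frac1{\sqrt{\log M}}\right),
\end{multline*}
where vectors are compared coordinatewise.
\item For $d=1$, put $C_\psi={\rm H}_\psi$. For some constant $D_{\psi,\varphi,J}$, the variance is
\[
\Vb[\gG_\psi\,|\,\Omega_{M,\varphi,J}]=C_\psi\log M+D_{\psi,\varphi,J}+O(M^{-\gamma}).
\]
The slope $C_\psi$ vanishes exactly when $\psi\in\Bc_\gG(\Gamma,\Rb)$.
\item For $d=1$ and each $k\geq1$, some polynomial $Q_{J,\varphi,k}$ of degree at most $k$ satisfies
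\[
\Eb[\gG_\psi^k\,|\,\Omega_{M,\varphi,J}]=Q_{J,\varphi,k}(\log M)+O(M^{-\gamma}).
\]
\end{enumerate}
\end{thmL}

\subsubsection{Residual equidistribution}

The second main result of \cite{ls} comes from the same argument.

\begin{thmL}\label{thm:B}
Let $\gG\in\{\aG,\bG,\cG\}$ and let $Q\geq2$ be an integer.
\begin{enumerate}[leftmargin=*]
\item Let $\bpsi$ be $\Zb^d$-valued, with $\mathbf k\cdot\bpsi\notin\Bc_\gG(\Gamma,\Zb/Q\Zb)$ for each non-zero $\mathbf k\in(\Zb/Q\Zb)^d$. Then, for some $\gamma>0$ and all $\mathbf g\in(\Zb/Q\Zb)^d$,
\[
\Pb[\gG_\bpsi\equiv\mathbf g\ (\mathrm{mod}\ Q)\,|\,\Omega_{M,J}]=Q^{-d}+O(M^{-\gamma}).
\]
\item Let $\psi$ be $\Zb$-valued and let $Q$ be prime to $[\SL_2(\Zb):\Gamma]$. Suppose that $\gG_\psi$ is asymptotically equidistributed modulo $Q$ on $\Omega_{M,J}$. Let $p$ be a prime divisor of $Q$, assumed odd if $\gG\neq\bG$. Then $\psi\bmod p\notin\Bc_\gG(\Gamma,\Zb/p\Zb)$.
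\end{enumerate}
\end{thmL}

\begin{rem}
The statement in \cite{ls} allows $p=2$ for $\gG=\cG$, but this case has to be excluded. Take $\Gamma=\SL_2(\Zb)$, $\psi=1$ and $Q=4$. Then $\cG_\psi=\bG_\psi=\ell$ is equidistributed modulo $4$ by part (1) for $\bG$, while $\psi$ is a $\cG$-coboundary modulo $2$, with $\beta=0$.
\end{rem}

\subsection{Application to modular symbols}

For a newform $f$ of weight $2$ on $\Gamma_0(N)$, let
\[
\mG_f^\pm(r):=\frac1{\Omega_f^\pm}\left(\int_r^{i\infty}f(z)\,dz\pm\int_{-r}^{i\infty}f(z)\,dz\right),
\]
with periods $\Omega_f^\pm$ that make these numbers real. Mazur and Rubin conjectured a Gaussian law for them at fixed denominator. The average over denominators was treated by Petridis--Risager \cite{pr}, and in the following form by Lee--Sun.

\begin{thmL}\label{thm:C}
The three asymptotic formulas of Theorem \ref{thm:A} hold for $\mG_f^\pm$ on $\Omega_{M,\varphi,J}$, with a variance slope $C_f^\pm>0$ that does not depend on $\varphi$ or $J$.
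\end{thmL}

The applications in \cite{ls} to $L$-values modulo $p$ combine Theorem \ref{thm:B}(1) with facts about Hecke algebras. We do not revisit them.

\subsection{Dynamics of continued fractions: earlier work}

Baladi--Vall\'ee \cite{bv} express a generating Dirichlet series through the resolvent of a weighted transfer operator. The error terms require a bound for this resolvent in a vertical strip, which they obtain by the method of Dolgopyat \cite{dolgopyat}. At height $t$, the operator is iterated about $\log|t|$ times and the pairs of inverse branches are sorted into close and separated ones. The close pairs are controlled by a uniform non-integrability condition, and the others by van der Corput's lemma. The resulting $L^2$-bound is then upgraded to a $C^1$-bound. Small and intermediate $t$ need two further arguments.

Lee--Sun carry this out for a skew product of the Gauss map of the type studied by Manin--Marcolli \cite{mm}. They also prove topological mixing and a Ruelle--Perron--Frobenius theorem, build a second transfer operator for $\cG$, and decompose $J$ into fundamental intervals. The extensions to quantum modular forms by Bettin--Drappeau \cite{bd}, and to Fuchsian groups by Bettin--Drappeau--Lee \cite{bdl}, rest on Dolgopyat's method as well.

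Morris \cite{morris} avoids that method in his short proof of Hensley's theorem, which uses moments and a Tauberian theorem, but he does not obtain the error terms above. Kim--Lee \cite{kl} have recently proved Gaussian laws for the length and for modular symbols at fixed denominator, by means of bilinear forms in Kloosterman sums. Their main theorems give neither a speed of convergence nor the constant term of the variance.

\subsection{Spectral analysis by almost invariant vectors}

We keep the Dirichlet series and the skew product, and change the analysis of the operator. On the critical line, the transfer operator is an average of branch operators, and it does not increase $L^2$-norms. By convexity, a function $f$ that is almost fixed by the average is almost fixed by each branch. Ignoring the cosets, this says that
\[
f(x)\approx(m+x)^{-it}f\Big(\frac1{m+x}\Big)\quad\text{in }L^2.
\]
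Suppose that $\|f\|\asymp1$ and $\|f'\|\ll|t|$. For a large digit $m$, the right side has derivative $O(|t|/m)$, so $f$ is close to a function that oscillates slowly compared with $t$. The digit $m=1$ then gives a contradiction, because $(1+x)^{-it}$ oscillates at frequency comparable to $|t|$.

This is Lemma \ref{lem:main}. It gives at once the resolvent bound for large $t$, the absence of poles for intermediate $t$, and the simplicity of the eigenvalue $1$ at $t=0$. We therefore need no Dolgopyat estimate, quasi-compactness theorem, Ruelle--Perron--Frobenius theorem or topological mixing. Since mixing plays no role, one operator serves for $\aG$, $\bG$ and $\cG$. We also read the digits in the opposite order to \cite{ls}, which turns $J$ into an ordinary test function. Beyond textbook facts, we quote only the general quasi-power theorem of probability (Theorem \ref{thm:hk}), which is used in \cite{ls} for the same purpose.

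Several ingredients have precedents. The norm depending on $t$ is an $L^2$-version of Dolgopyat's; see also \cite{cf}. Sobolev spaces were used at high frequency by Tsujii \cite{tsujii} and Faure \cite{faure}, and for the truncated Gauss map by Arnoldi--Faure--Weich \cite{afw}. The convexity argument is classical for exact eigenfunctions \cite{pp}, and is used for them in \cite{bv,ls}. Proving a uniform resolvent bound by contradiction is a familiar device in semiclassical analysis \cite{burq}. Our contribution is to apply the convexity argument to approximate eigenfunctions, uniformly in $t$, and to conclude by comparing a large digit with the digit $1$.

\subsubsection*{Structure of paper}
In \S\ref{sec:action} the three modular partitions are put in a common form. In \S\ref{sec:part} and \S\ref{sec:symb} the theorems are deduced from Proposition \ref{prop:dirichlet}, which describes the Dirichlet series. The transfer operator is defined in \S\ref{sec:op} and analysed in \S\ref{sec:strip} and \S\ref{sec:cob}. Proposition \ref{prop:dirichlet} is proved in \S\ref{sec:proof}.

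\section{$\GL_2(\Zb)$-action on cosets}\label{sec:action}

Let $V$ be a finite set with a transitive right action of $\GL_2(\Zb)$, and let $o\in V$. For a function $\psi$ on $V$, put
\[
v_i=v_i(r):=o\,g_i(r),\qquad S_\psi(r):=\sum_{i=1}^\ell\psi(v_i).
\]
We call $\psi:V\to\Bbbk$ a \emph{coboundary} over $\Bbbk$ if there is $\beta:V\to\Bbbk$ with
\begin{equation}\label{eq:cob}
\psi(v)=\beta(v)-\beta(vA_m^{-1})\qquad(v\in V,\ m\geq1).
\end{equation}
The matrices $A_1^{-1}A_2=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and $A_1A_2^{-1}A_1=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ generate $\GL_2(\Zb)$. Hence
\begin{equation}\label{eq:trans}
\text{a function on $V$ that is invariant under all $A_m$, $m\geq1$, is constant.}
\end{equation}

\begin{lem}\label{lem:model}
For each $\gG$ there are a pair $(V,o)$ and a pull-back $\psi\mapsto\psi^\sharp$ of coset functions to $V$ such that $\psi^\sharp(v_i)$ is the $i$-th term of $\gG_\psi(r)$. Moreover, $\psi$ is a $\gG$-coboundary if and only if $\psi^\sharp$ is a coboundary. The size of $V$ is $[\SL_2(\Zb):\Gamma]$ for $\gG=\bG$, and twice that otherwise.
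\end{lem}

\begin{proof}
In each case $o$ is the trivial coset. For $\aG$, take $V=\Gamma\backslash\GL_2(\Zb)$ and $\psi^\sharp=\psi$. For $\bG$, take $V=(\Gamma\cup\Gamma\jj)\backslash\GL_2(\Zb)$ and identify it with $\Gamma\backslash\SL_2(\Zb)$ by $og\mapsto\Gamma\widehat g$. In both cases \eqref{eq:cob} is the condition in Definition \ref{def:cob}.

For $\cG$, take $V=\Gamma\backslash\GL_2(\Zb)$ and $\psi^\sharp(\Gamma g)=\psi(\Gamma\widetilde g)$. Adding \eqref{eq:cob} at $\Gamma g$ and at $\Gamma gA_n^{-1}$ gives the $\cG$-coboundary condition. Conversely, that condition says that for every coset $v$ of determinant $-1$,
\[
\beta(vA_n)-\psi^\sharp(vA_n)=\psi^\sharp(v)+\beta(vA_m^{-1})\qquad(m,n\geq1).
\]
The common value depends on neither $m$ nor $n$. If we call it $\beta(v)$, then \eqref{eq:cob} holds for $\psi^\sharp$ on all of $V$.
\end{proof}

From now on we work with $(V,o)$ and $S_\psi$. We regard $\varphi$ as a function on $V$, so that the weight of $r$ is $\varphi(v_\ell)$, and we write $\overline\varphi>0$ for its mean over $V$.

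\section{Modular partitions of continued fractions}\label{sec:part}

For $s=\sigma+it$, $\xi\in\Cb^V$ and a Lipschitz function $\chi$ on $[0,1]$, consider
\[
L_\chi(s,\xi):=\sum_{r\in\Qb\cap(0,1)}\frac{\chi(r)\varphi(v_\ell)\,e^{S_\xi(r)}}{q(r)^{2+s}}.
\]
We write $|\xi|=\max_v|\xi(v)|$ and $\|\chi\|_{\rm Lip}=\|\chi\|_\infty+\|\chi'\|_\infty$. The next proposition is proved in \S\S\ref{sec:op}--\ref{sec:proof}.

\begin{prop}\label{prop:dirichlet}
Let $\theta\in\Rb^V$ be either zero or not a coboundary over $\Rb/2\pi\Zb$. There are $0<\delta\leq\frac18$ and a neighborhood $W$ of $i\theta$ in $\Cb^V$ such that the following hold for all $\xi\in W$ and all $\chi$.
\begin{enumerate}[leftmargin=*]
\item The series $L_\chi(s,\xi)$ converges absolutely for $\sigma\geq\delta/2$ and continues meromorphically to $\sigma\geq-\delta$. Uniformly in $\xi$ and $\chi$,
\[
L_\chi(s,\xi)\ll(1+|t|)\|\chi\|_{\rm Lip}\qquad(|\sigma|\leq\delta,\ |s|\geq\delta).
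\]
\item If $\theta\neq0$, there is no pole in $|\sigma|\leq\delta$.
\item If $\theta=0$, the only possible pole in $|\sigma|\leq\delta$ is a simple one at a point $s(\xi)$ independent of $\chi$ and $\varphi$. Both $s(\xi)$ and the residue $E_\chi(\xi)$ are analytic on $W$, with $s(0)=0$ and $E_\chi(0)=\frac6{\pi^2}\overline\varphi\int_0^1\chi(x)\,dx$.
\item For $\psi\in\Rb^V$, the function $w\mapsto s(w\psi)$ is real for small real $w$. Its second derivative at $0$ is non-negative, and is zero if and only if $\psi$ is a coboundary over $\Rb$.
\end{enumerate}
\end{prop}

We use it to estimate, for large real $M$, the sum
\[
Z(M,\xi):=\sum_{r\in\Omega_M\cap J}\varphi(v_\ell)\,e^{S_\xi(r)}.
\]

\begin{prop}\label{prop:count}
Let $\theta$ and $\delta$ be as above, and put $\gamma=\delta/16$. If $\theta\neq0$, then $Z(M,i\theta)\ll M^{2-\gamma}$. If $\theta=0$, then uniformly for $\xi$ near $0$ we have $|s(\xi)|\leq\gamma$ and
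\[
Z(M,\xi)=M^{2+s(\xi)}\big(B(\xi)+O(M^{-2\gamma})\big),
\]
where $B$ is analytic and $B(0)=\frac3{\pi^2}\overline\varphi\,|J|$.
\end{prop}

\begin{proof}
Since $\ell(r)\ll\log q(r)$, we can shrink $W$ so that $|e^{S_\xi}|\leq M^\gamma$ on $\Omega_M$, and so that $|s(\xi)|\leq\gamma$ if $\theta=0$. We smooth both cutoffs at a scale $\eta$ with
\begin{equation}\label{eq:eta}
\tfrac12M^{-4\gamma}\leq\eta\leq M^{-4\gamma}.
\end{equation}
Fix a smooth $k:\Rb\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set
\[
k_\eta(y):=k\big((1-y)/\eta\big),\qquad\chi_\eta(x):=\max\big(0,1-\operatorname{dist}(x,J)/\eta\big).
\]
Then $\|\chi_\eta\|_{\rm Lip}\ll\eta^{-1}$. By three integrations by parts, the Mellin transform $k^*_\eta(z)=\int_0^\infty k_\eta(y)y^{z-1}dy$ is $O(\eta^{-2}|z|^{-3})$ for $1\leq\Re z\leq3$.

The product $\chi_\eta(r)k_\eta(q(r)/M)$ vanishes outside $\Omega_M$. It differs from the indicator of $\Omega_M\cap J$ only if $q(r)>(1-\eta)M$ or $r$ is within $\eta$ of an endpoint of $J$. There are $O(\eta M^2)$ such $r$ in $\Omega_M$. So Mellin inversion gives
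\[
Z(M,\xi)=\frac1{2\pi i}\int_{\sigma=\delta}L_{\chi_\eta}(s,\xi)\,k_\eta^*(2+s)M^{2+s}\,ds+O(\eta M^{2+\gamma}).
\]
Move the line to $\sigma=-\delta$, where the integral is $O(\eta^{-3}M^{2-16\gamma})$. By \eqref{eq:eta}, both errors are $O(M^{2-3\gamma})$. This settles the case $\theta\neq0$. For $\theta=0$ we cross the pole and obtain
\begin{equation}\label{eq:Beta}
M^{-2-s(\xi)}Z(M,\xi)=B_\eta(\xi)+O(M^{-2\gamma}),
\end{equation}
where $B_\eta(\xi):=E_{\chi_\eta}(\xi)\,k_\eta^*(2+s(\xi))$ does not depend on $M$.

When $M^{-4\gamma}=2^{-n}$, both $\eta=2^{-n}$ and $\eta=2^{-n-1}$ satisfy \eqref{eq:eta}. Comparing the two cases of \eqref{eq:Beta} gives $B_{2^{-n}}-B_{2^{-n-1}}\ll2^{-n/2}$. Hence $B_{2^{-n}}=B+O(2^{-n/2})$ uniformly on $W$, for an analytic function $B$. Now use \eqref{eq:Beta} for any large $M$, with $\eta$ a power of $2$ in the range \eqref{eq:eta}. The value of $B(0)$ follows from $k_\eta^*(2)\to\frac12$ and $\int_0^1\chi_\eta\to|J|$.
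\end{proof}

\subsection{Joint Gaussian distribution: Proof of Theorem \ref{thm:A}}

We use Hwang's quasi-power theorem in the following form.

\begin{thm}[Heuberger--Kropf {\cite[Theorem 1]{hk}}]\label{thm:hk}
Let $\mathbf X_n$ be random vectors in $\Rb^d$ such that
\[
\Eb[e^{\wb\cdot\mathbf X_n}]=e^{\phi_nU(\wb)+U_0(\wb)}\big(1+O(\kappa_n^{-1})\big)
\]
uniformly on a neighborhood of $0$ in $\Cb^d$. Here $U,U_0$ are analytic and $\phi_n,\kappa_n\to\infty$. Suppose that the Hessian ${\rm H}$ of $U$ at $0$ is invertible. Then the distribution function of $(\mathbf X_n-\phi_n\nabla U(0))/\sqrt{\phi_n}$ is uniformly within $O(\phi_n^{-1/2})$ of that of the centered Gaussian with covariance ${\rm H}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:model}, it suffices to treat $S_\bpsi$. Put $U(\wb)=s(\wb\cdot\bpsi)$ and $U_0(\wb)=\log\big(B(\wb\cdot\bpsi)/B(0)\big)$. For small $\wb\in\Cb^d$, Proposition \ref{prop:count} gives
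\begin{equation}\label{eq:qp}
\Eb[e^{\wb\cdot S_\bpsi}\,|\,\Omega_{M,\varphi,J}]=\frac{Z(M,\wb\cdot\bpsi)}{Z(M,0)}=e^{U(\wb)\log M+U_0(\wb)}\big(1+O(M^{-2\gamma})\big).
\end{equation}
Let $\mu_\bpsi$ and ${\rm H}_\bpsi$ be the gradient and the Hessian of $U$ at $0$. By Proposition \ref{prop:dirichlet}(4), they are real, and $\mathbf a^T{\rm H}_\bpsi\mathbf a\geq0$ for $\mathbf a\in\Rb^d$, with equality exactly when $\mathbf a\cdot\bpsi$ is a coboundary. Together with Theorem \ref{thm:hk}, this proves (1).

Let $d=1$. For large $M$, the logarithm of \eqref{eq:qp} is $U(w)\log M+U_0(w)+O(M^{-2\gamma})$ on a fixed disc. Taking second derivatives at $0$ by Cauchy's formula gives (2), with $D_{\psi,\varphi,J}=U_0''(0)$. Since $|U|\leq\gamma$, the right side of \eqref{eq:qp} is also $e^{U(w)\log M+U_0(w)}+O(M^{-\gamma})$. Taking $k$-th derivatives at $0$ gives (3), because $U(0)=0$.
\end{proof}

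\subsection{Residual equidistribution: Proof of Theorem \ref{thm:B}}

For (1), let $\mathbf k\in\Zb^d$ be non-zero modulo $Q$, and put $\theta=\frac{2\pi}Q\mathbf k\cdot\bpsi$. Suppose that $\theta$ satisfies \eqref{eq:cob} over $\Rb/2\pi\Zb$, with $\beta$ normalised by $\beta(o)=0$. Then $Q\beta=0$ by \eqref{eq:trans}, so $\mathbf k\cdot\bpsi$ is a coboundary over $\Zb/Q\Zb$, contrary to the hypothesis. Thus Proposition \ref{prop:count} applies to $\theta$, and $Z(M,i\theta)/Z(M,0)\ll M^{-\gamma}$. Fourier inversion on $(\Zb/Q\Zb)^d$ gives (1).

For (2), take $\xi=0$ in Proposition \ref{prop:count} and let $\varphi$ be the indicator of a point. This shows that $v_\ell$ is asymptotically uniform on $V$. If $\psi$ satisfies \eqref{eq:cob} modulo $p$, then $S_\psi\equiv\beta(v_\ell)-\beta(o)$. So the probability that $p$ divides $S_\psi$ tends to an integer multiple of $1/|V|$. By equidistribution this limit is $1/p$. Hence $p$ divides $|V|$, which is ruled out by Lemma \ref{lem:model} and the assumptions on $p$. \qed

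\section{Distribution of modular symbols: Proof of Theorem \ref{thm:C}}\label{sec:symb}

Let $\Gamma=\Gamma_0(N)$ and $\mG=\mG_f^\pm$, with $\mG(\infty)=0$. We have $\mG(r)=\int_r^{i\infty}\omega$, where
\[
\omega=\big(f(z)\,dz\pm f(-\bar z)\,d(-\bar z)\big)/\Omega_f^\pm
\]
is a non-zero harmonic form on the compact curve $X_0(N)$. As $\omega$ is $\Gamma$-invariant, $\psi(\Gamma g):=\mG(g\cdot0)-\mG(g\cdot\infty)$ is well defined on $\Gamma\backslash\GL_2(\Zb)$. Following Manin \cite{manin}, we use $g_i\cdot\infty=g_{i-1}\cdot0$ and $g_\ell\cdot0=r$ to get
\[
\mG(r)=\mG(0)+\aG_\psi(r).
\]
If $\psi$ were a coboundary, then $\mG$ would be bounded on $\Qb\cap(0,1)$, hence on $\Qb$ by periodicity. The period homomorphism $g\mapsto\mG(g\cdot\infty)$ on $\Gamma$ would then be bounded, hence zero. But a harmonic form on a compact Riemann surface is determined by its periods, and $\omega\neq0$. So $C_\psi>0$, and Theorem \ref{thm:A} for $\aG$ applies. Adding the constant $\mG(0)$ preserves the form of all three estimates. The weights $\varphi(\Gamma\widehat{g_\ell})$ and $\varphi(\Gamma\widetilde{g_\ell})$ are covered too, since they are functions of $\Gamma g_\ell$. \qed

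\section{Transfer operators}\label{sec:op}

\subsection{Basic settings and properties}

Let $X=[0,1]\times V$. Let $\nu$ be the product of the Gauss measure $\frac{dx}{(1+x)\log2}$ and the uniform probability on $V$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\nu)$. For $m\geq1$, put
\[
h_m(x,v):=\Big(\frac1{m+x},\,vA_m^{-1}\Big),\qquad p_m(x):=\frac{1+x}{(m+x)(m+x+1)}.
\]
Directly from the formula,
\begin{equation}\label{eq:pm}
\sum_{m\geq1}p_m=1,\qquad p_1\leq\frac12,\qquad\frac1{4m^2}\leq p_m\leq\frac2{m^2},\qquad|p_m'|\leq p_m.
\end{equation}
Let $\Pc f:=\sum_mp_m\cdot f\circ h_m$. The substitutions $y=1/(m+x)$ give the invariance of the Gauss measure,
\begin{equation}\label{eq:inv}
\int\Pc f\,d\nu=\int f\,d\nu.
\end{equation}

The \emph{branch operators} and the \emph{transfer operator} are
\[
K_mf(x,v):=e^{\xi(v)}(m+x)^{-s}f(h_m(x,v)),\qquad\Lc_{s,\xi}:=\sum_{m\geq1}p_mK_m.
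\]
Thus $\Lc_{s,\xi}f=e^\xi\,\Pc(x^sf)$. They act on the Sobolev space $\Hc$ of functions $f:X\to\Cb$ that are absolutely continuous in $x$, with $f'=\partial f/\partial x\in L^2(\nu)$. We give $\Hc$ the equivalent norms
\[
\|f\|_{(t)}:=\|f\|+\frac{\|f'\|}{1+|t|}\qquad(t\in\Rb),
\]
and note that $\|f\|_\infty\ll\|f\|+\|f'\|\leq(1+|t|)\|f\|_{(t)}$. We have
\begin{equation}\label{eq:der}
(K_mf)'=-\frac s{m+x}K_mf-\frac1{(m+x)^2}K_m(f').
\end{equation}
Finally, let $c(a):=\sup_x\sum_mp_m(x)(m+x)^{-a}$. By \eqref{eq:pm}, this is finite for $a>-1$, and
\begin{equation}\label{eq:c}
c(a)\leq\tfrac12(1+2^{-a})\qquad(a\geq0).
\end{equation}

\begin{lem}\label{lem:basic}
For $\sigma>-\frac12$, the operator $\Lc_{s,\xi}$ is bounded on $\Hc$ and analytic in $(s,\xi)$. For $t\in\Rb$ and $\theta\in\Rb^V$,
\begin{equation}\label{eq:LY}
\|\Lc_{it,i\theta}f\|\leq\|f\|,\qquad\|(\Lc_{it,i\theta}f)'\|\leq(1+|t|)\|f\|+\tfrac34\|f'\|.
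\end{equation}
If $|\sigma|\leq\frac18$ and $|\xi-i\theta|\leq\frac18$, then uniformly in $t$,
\begin{equation}\label{eq:lip}
\|\Lc_{\sigma+it,\xi}-\Lc_{it,i\theta}\|_{(t)}\ll|\sigma|+|\xi-i\theta|.
\end{equation}
\end{lem}

\begin{proof}
The Cauchy--Schwarz inequality gives $(\Pc(x^a|f|))^2\leq c(2a)\,\Pc(|f|^2)$. With \eqref{eq:inv}, \eqref{eq:der} and $|p_m'|\leq p_m$, we get
\begin{align*}
\|\Lc_{s,\xi}f\|&\leq e^{|\Re\xi|}\sqrt{c(2\sigma)}\,\|f\|,\\
\|(\Lc_{s,\xi}f)'\|&\leq e^{|\Re\xi|}\Big((1+|s|)\sqrt{c(2\sigma)}\,\|f\|+\sqrt{c(2\sigma+4)}\,\|f'\|\Big).
\end{align*}
The same bounds hold for any part of the series $\sum p_mK_m$, with the sum defining $c$ restricted accordingly. So this series of entire operator-valued functions converges in norm, locally uniformly in $\sigma>-\frac12$. Since $c(0)=1$ and $c(4)\leq\frac{17}{32}<\frac9{16}$, we obtain \eqref{eq:LY}.

The two bounds also show that $\|\Lc_{it+z,\xi}\|_{(t)}$ is at most an absolute constant for complex $|z|\leq\frac14$ and $|\xi-i\theta|\leq\frac14$. Cauchy's estimate then gives \eqref{eq:lip}.
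\end{proof}

\subsection{Key relation for Dirichlet series}

Let $f_\chi\in\Hc$ be equal to $(1+x)\chi(x)$ for $v=o$, and to $0$ for $v\neq o$. The last digit is accounted for by the functional
\[
\Fc_{s,\xi}f:=\sum_{v\in V}\varphi(v)\sum_{m\geq2}p_m(0)\,K_mf(0,v).
\]
It is analytic for $\sigma>-\frac12$. For $|\sigma|\leq\frac18$ and bounded $\xi$, we have
\begin{equation}\label{eq:F}
|\Fc_{s,\xi}f|\ll\|f\|_\infty\ll(1+|t|)\|f\|_{(t)},\qquad\|f_\chi\|_{(t)}\ll\|\chi\|_{\rm Lip}.
\end{equation}

\begin{prop}\label{prop:key}
If $e^{|\Re\xi|}c(\sigma)<1$, then $L_\chi(s,\xi)$ converges absolutely. If in addition $\Ic-\Lc_{s,\xi}$ is invertible on $\Hc$, where $\Ic$ is the identity, then
\begin{equation}\label{eq:key}
L_\chi(s,\xi)=\Fc_{s,\xi}(\Ic-\Lc_{s,\xi})^{-1}f_\chi.
\end{equation}
\end{prop}

\begin{proof}
Expand $\Fc_{s,\xi}\Lc_{s,\xi}^{\ell-1}f_\chi$. Its terms are indexed by $v\in V$ and by the rationals $r=[0;m_1,\dots,m_\ell]$ of length $\ell$. In such a term, the maps $h_{m_\ell},\dots,h_{m_1}$ are applied in turn to $(0,v)$, and $f_\chi$ is evaluated at the endpoint $(r,vg_\ell^{-1})$. So only $v=v_\ell$ contributes.

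Put $x_i=[0;m_i,\dots,m_\ell]$ and $x_{\ell+1}=0$. The map $h_{m_i}$ sends $(x_{i+1},v_i)$ to $(x_i,v_{i-1})$, where $v_0=o$, and this step carries the factor
\[
e^{\xi(v_i)}\,x_i^{2+s}\,\frac{1+x_{i+1}}{1+x_i}.
\]
Since $x_1\cdots x_\ell=1/q(r)$, the term equals $\chi(r)\varphi(v_\ell)e^{S_\xi(r)}q(r)^{-2-s}$.

By hypothesis, $\Lc_{s,\xi}$ is a strict contraction for $\|\cdot\|_\infty$. Hence $\sum_{\ell\geq1}\Lc_{s,\xi}^{\ell-1}f_\chi$ converges uniformly to the only continuous solution of $(\Ic-\Lc_{s,\xi})f=f_\chi$. This gives \eqref{eq:key}. The same computation with $\sigma$, $\Re\xi$ and $|\chi|$ gives absolute convergence.
\end{proof}

\section{Resolvent bound in vertical strip}\label{sec:strip}

\subsection{Almost invariant vectors}

The following lemma is the main step of the paper.

\begin{lem}\label{lem:main}
Let $\theta\in\Rb^V$. Suppose that $t_n\in\Rb$ and $f_n\in\Hc$ satisfy
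\[
\|f_n\|_{(t_n)}=1,\qquad\|f_n-\Lc_{it_n,i\theta}f_n\|_{(t_n)}\to0.
\]
Then $\theta$ is a coboundary over $\Rb/2\pi\Zb$, and $t_n\to0$ along a subsequence. If $\theta=0$, a subsequence of $f_n$ converges in $L^2(\nu)$ to a non-zero constant.
\end{lem}

\begin{proof}
We drop the index $n$, put $\tau=1+|t|$, and take $\Lc$ and $K_m$ at $(s,\xi)=(it,i\theta)$. By \eqref{eq:LY}, $\|f'\|\leq\tau\|f\|+\frac34\|f'\|+o(\tau)$. Therefore
\begin{equation}\label{eq:mass}
1=\|f\|+\|f'\|/\tau\leq5\|f\|+o(1).
\end{equation}

\emph{Step 1: each branch almost fixes $f$.} We have $|K_mf|=|f\circ h_m|$. Expanding the squares and using \eqref{eq:inv}, we find
\[
\varepsilon^2:=\sum_m\int p_m|f-K_mf|^2\,d\nu=2\Re\langle f,f-\Lc f\rangle\to0.
\]
Also $\sum_m\int p_m|K_mu|^2d\nu=\|u\|^2$ for every $u\in L^2(\nu)$. As $p_m\geq1/(4m^2)$, it follows that
\begin{equation}\label{eq:branch}
\|f-K_mf\|\leq2m\varepsilon,\qquad\|K_mu\|\leq2m\|u\|\qquad(m\geq1).
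\end{equation}

\emph{Step 2: a large digit.} Choose integers $a=a_n\to\infty$ so slowly that $a\varepsilon\to0$, and put $F=K_af$. Then $\|F-f\|\to0$. By \eqref{eq:der} and \eqref{eq:branch},
\begin{equation}\label{eq:slow}
\|F'\|\leq\frac{|t|}a\|F\|+\frac2a\|f'\|=o(\tau).
\end{equation}
Applying \eqref{eq:branch} with $u=F-f$, we also get
\begin{equation}\label{eq:fix}
\|F-K_mF\|\to0\quad\text{for each fixed }m.
\end{equation}

\emph{Step 3: the digit $1$.} Suppose that $|t|\to\infty$ along a subsequence. Write $K_1F=(1+x)^{-it}F_1$, where $F_1=e^{i\theta}\cdot F\circ h_1$. By \eqref{eq:branch}, $\|F_1\|\leq2\|F\|$ and $\|F_1'\|\leq2\|F'\|$. So the function
\[
G(x):=\frac1{|V|\log2}\sum_{v\in V}F(x,v)\overline{F_1(x,v)}
\]
satisfies $\int_0^1(|G|+|G'|)\,dx\ll1+\|F'\|=o(|t|)$. One integration by parts gives
\[
\langle F,K_1F\rangle=\int_0^1(1+x)^{it-1}G(x)\,dx\ll\frac1{|t|}\int_0^1(|G|+|G'|)\,dx\to0.
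\]
By \eqref{eq:fix}, the left side is $\|f\|^2+o(1)$. This contradicts \eqref{eq:mass}, so $t$ is bounded.

\emph{Step 4: the limit.} Now \eqref{eq:slow} says that $\|F'\|\to0$. Along a subsequence, $t\to t_*$ and $F$ converges uniformly to a function $\Phi$ of $v$ alone. By \eqref{eq:mass}, $\Phi$ is not identically zero, and \eqref{eq:fix} becomes
\[
\Phi(v)=e^{i\theta(v)}(m+x)^{-it_*}\,\Phi(vA_m^{-1})\qquad\text{for all }x,\ v,\ m.
\]
The left side does not depend on $x$, so $t_*=0$. By \eqref{eq:trans}, $|\Phi|$ is constant. Hence $\theta$ satisfies \eqref{eq:cob} over $\Rb/2\pi\Zb$ with $\beta=\arg\Phi$. If $\theta=0$, then $\Phi$ itself is constant by \eqref{eq:trans}, and $f\to\Phi$ in $L^2(\nu)$.
\end{proof}

\subsection{Uniform bound for the resolvent}

\begin{prop}\label{prop:strip}
\begin{enumerate}[leftmargin=*]
\item Let $\theta\in\Rb^V$ and $t_0\geq0$, with $t_0>0$ if $\theta$ is a coboundary over $\Rb/2\pi\Zb$. There is $0<\delta\leq\frac18$ such that $\Ic-\Lc_{s,\xi}$ is invertible on $\Hc$, with
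\[
\|(\Ic-\Lc_{s,\xi})^{-1}\|_{(t)}\ll1,
\]
whenever $|\sigma|\leq\delta$, $|t|\geq t_0$ and $|\xi-i\theta|\leq\delta$.
\item The operator $\Ic-\Pc$ is invertible on $\Hc_0:=\{f\in\Hc\,|\,\int f\,d\nu=0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\Lc=\Lc_{it,i\theta}$. By Lemma \ref{lem:main}, there is $b>0$ such that
\[
\|(\Ic-\Lc)f\|_{(t)}\geq b\,\|f\|_{(t)}\qquad(f\in\Hc,\ |t|\geq t_0).
\]
By \eqref{eq:LY}, the powers of $\Lc$ are bounded on $\Hc$, so $\lambda\Ic-\Lc$ is invertible for $\lambda>1$. The lower bound shows that the inverses stay bounded as $\lambda\downarrow1$. Hence $\Ic-\Lc$ is invertible, and its inverse has norm at most $1/b$. Now (1) follows from \eqref{eq:lip} and a Neumann series.

The subspace $\Hc_0$ is invariant under $\Pc=\Lc_{0,0}$ by \eqref{eq:inv}. No sequence in it converges in $L^2(\nu)$ to a non-zero constant. So $\Ic-\Pc$ is bounded below on $\Hc_0$ by Lemma \ref{lem:main}, and the same argument gives (2).
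\end{proof}

\section{The pole and coboundary conditions}\label{sec:cob}

Near $(s,\xi)=(0,0)$ we invert $\Ic-\Lc_{s,\xi}$ by a correction of rank one. Let $\Pi f=\int f\,d\nu$, and identify numbers with constant functions. The operator $\Ic-\Pc+\Pi$ fixes the constants and is invertible on $\Hc_0$. Hence
\[
\Rc:=(\Ic-\Lc_{s,\xi}+\Pi)^{-1},\qquad u_{s,\xi}:=\Rc1,\qquad\Delta(s,\xi):=1-\Pi u_{s,\xi}
\]
are analytic near $(0,0)$. At $(0,0)$ we have $u_{0,0}=1$, $\Delta=0$ and $\Pi\Rc=\Pi$. By definition, $(\Ic-\Lc_{s,\xi})\Rc f=f-\Pi\Rc f$. In particular,
\begin{equation}\label{eq:u}
(\Ic-\Lc_{s,\xi})u_{s,\xi}=\Delta(s,\xi).
\end{equation}
If $\Lc_{s,\xi}f=f$, then $f=(\Pi f)u_{s,\xi}$, and so $\Delta\cdot\Pi f=0$. These identities show that $\Ic-\Lc_{s,\xi}$ is invertible whenever $\Delta\neq0$, with
\begin{equation}\label{eq:res}
(\Ic-\Lc_{s,\xi})^{-1}f=\Rc f+\frac{\Pi\Rc f}{\Delta(s,\xi)}\,u_{s,\xi}.
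\end{equation}
Integrating \eqref{eq:u} gives $\Delta(s,0)=\int(1-x^s)u_{s,0}\,d\nu$. Therefore
\[
\kappa:=\partial_s\Delta(0,0)=-\int\log x\,d\nu=\frac{\pi^2}{12\log2}>0.
\]
By the implicit function theorem, the zeros of $\Delta$ near $(0,0)$ form the graph of an analytic function $s(\xi)$ with $s(0)=0$. The construction commutes with complex conjugation, so $s(\xi)$ and $u_{s(\xi),\xi}$ are real for real $\xi$.

\begin{prop}\label{prop:var}
Let $\psi\in\Rb^V$ and $U(w)=s(w\psi)$. Then $U''(0)\geq0$, with equality if and only if $\psi$ is a coboundary over $\Rb$.
\end{prop}

\begin{proof}
For small $w$, the function $u_{U(w),w\psi}$ is uniformly close to $1$. Let $b_w$ be its logarithm. Dividing \eqref{eq:u} by $e^{b_w}$, we get
\[
\sum_mp_m\,e^{Y_m(w)}=1,\qquad Y_m(w):=w\psi-U(w)\log(m+x)+b_w\circ h_m-b_w.
\]
The series converges uniformly for small complex $w$, and $Y_m(0)=0$. Let dots denote derivatives in $w$ at $0$. Then $\sum_mp_m(\ddot Y_m+\dot Y_m^2)=0$. When we integrate this, the terms with $\ddot b$ cancel by \eqref{eq:inv}, and $\int\sum_mp_m\log(m+x)\,d\nu=\kappa$. Thus
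\[
\kappa\,U''(0)=\sum_m\int p_m\,\dot Y_m^2\,d\nu\geq0.
\]
If $U''(0)=0$, then the real continuous function $\beta=\dot b$ satisfies
\[
\psi(v)-U'(0)\log(m+x)=\beta(x,v)-\beta\Big(\frac1{m+x},vA_m^{-1}\Big)\qquad\text{for all }x,\ v,\ m.
\]
The right side is bounded in $m$, so $U'(0)=0$. Subtract the same equation at $x=0$ and let $m\to\infty$. This gives $\beta(x,v)=\beta(0,v)$, so $\psi$ is a coboundary.

Conversely, if \eqref{eq:cob} holds, then $\Lc_{0,w\psi}$ fixes $e^{w\beta}$. So $\Delta(0,w\psi)=0$, and $U(w)=0$ for all small $w$.
\end{proof}

\section{Proof of Proposition \ref{prop:dirichlet}}\label{sec:proof}

If $\theta$ is not a coboundary, take $\delta$ from Proposition \ref{prop:strip}(1) with $t_0=0$. For $\xi$ in a small neighborhood $W$ of $i\theta$, the resolvent $(\Ic-\Lc_{s,\xi})^{-1}$ is then analytic on the whole strip $|\sigma|\leq\delta$, and bounded there in the norm $\|\cdot\|_{(t)}$.

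If $\theta=0$, choose $t_0>0$ so small that, for $\xi=0$, the operator $\Rc$ is defined on the square $|\sigma|,|t|\leq t_0$ and $\Delta(s,0)$ vanishes there only at $s=0$. Take $\delta\leq t_0$ from Proposition \ref{prop:strip}(1). For $\xi$ in a small neighborhood $W$ of $0$, the function $\Delta(\cdot,\xi)$ is bounded away from zero on the part of the square where $|s|\geq\delta$. By Rouch\'e's theorem, its only zero in $|s|<\delta$ is the simple zero $s(\xi)$. We use \eqref{eq:res} for $|t|\leq t_0$ and Proposition \ref{prop:strip}(1) for $|t|\geq t_0$. They show that the resolvent is analytic on $|\sigma|\leq\delta$ apart from a simple pole at $s(\xi)$, and bounded in the norm $\|\cdot\|_{(t)}$ where $|s|\geq\delta$.

In both cases, \eqref{eq:c} lets us shrink $W$ so that $e^{|\Re\xi|}c(\delta/2)<1$. By Proposition \ref{prop:key}, the series $L_\chi(s,\xi)$ converges absolutely for $\sigma\geq\delta/2$, and \eqref{eq:key} continues it to the strip. With \eqref{eq:F}, this proves (1) and (2).

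For $\theta=0$, formula \eqref{eq:res} gives the residue
\[
E_\chi(\xi)=\frac{(\Pi\Rc f_\chi)\,(\Fc_{s,\xi}u_{s,\xi})}{\partial_s\Delta(s,\xi)}\bigg|_{s=s(\xi)},
\]
which is analytic in $\xi$. At $\xi=0$ we have
\[
\Pi f_\chi=\frac1{|V|\log2}\int_0^1\chi(x)\,dx,\qquad\Fc_{0,0}1=\tfrac12|V|\,\overline\varphi,\qquad\partial_s\Delta=\frac{\pi^2}{12\log2}.
\]
This proves (3). Statement (4) is Proposition \ref{prop:var}. \qed

\end{document}
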